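\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\NN}{\mathbb{Z}_{\ge 0}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\DS}[2]{\ensuremath{(#1,#2)}\textup{-}\textsc{DomSet}}
\newcommand{\AF}[1]{\ensuremath{#1}\textup{-}\textsc{AntiFactor}}
\newcommand{\Clique}[1]{\ensuremath{#1}\textup{-}\textsc{Clique}}
\DeclareMathOperator{\rep}{rep}
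\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\base}{base}

\title{Matrix Multiplication and the Optimal Base for\\
Finding Generalized Dominating Sets in\\
Bounded-Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma,\rho$ be sets of non-negative integers. A vertex set $S$ is a $(\sigma,\rho)$-set if the number of neighbors in $S$ belongs to $\sigma$ for the vertices of $S$ and to $\rho$ for all other vertices. Focke et al.\ classified, for finite or cofinite $\sigma$ and $\rho$, the best base $c$ for \emph{counting} such sets in time $c^{\tw}\cdot n^{O(1)}$. For \emph{finding} one when a set is cofinite, they gave a faster algorithm based on representative sets, and asked whether representative sets can be handled without matrix multiplication.

We show that they cannot, and that the optimal base depends on the matrix multiplication exponent $\omega$. For every $q\ge2$, we construct a cofinite set $\tau_q$ with the following properties for $\sigma=\rho=\tau_q$. Representative sets for a bag of size $k$ have size $\Theta(q^2)^k$. The problem has a randomized algorithm with running time $q^{(\omega+o(1))\tw}\cdot n^{O(1)}$. No base below $q^\omega$ is possible unless the $k$-Clique Conjecture fails. Hence, under this conjecture, the optimal running time is the table size raised to the power $\omega/2\pm o(1)$, and any classification of the decision version determines $\omega$. Without any conjecture, every procedure that joins two representative sets is an algorithm for Boolean matrix multiplication. The same bounds hold for \textsc{AntiFactor}.
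\end{abstract}

\section{Introduction}

Many NP-hard problems can be solved in time $c^{\tw}\cdot n^{O(1)}$ when an $n$-vertex graph comes with a tree decomposition of width $\tw$. Since the work of Lokshtanov, Marx, and Saurabh~\cite{LMS}, the least possible base $c$ has been determined, under complexity assumptions, for many of them. The answer is typically the growth rate of a table. An algorithm keeps about $c^k$ entries for a bag of size $k$ and processes them in nearly linear time, and a reduction shows that this many entries are needed. We study a standard family of problems in which the cost of processing the table, rather than its size, turns out to determine the answer.

The family is due to Telle~\cite{Telle}. Given $\sigma,\rho\subseteq\NN$, call $S\subseteq V(G)$ a \emph{$(\sigma,\rho)$-set} of $G$ if $|N(v)\cap S|$ lies in $\sigma$ when $v\in S$, and in $\rho$ when $v\notin S$. Independent sets, dominating sets, and perfect codes are special cases. The problem \DS{\sigma}{\rho} asks whether $G$ has a $(\sigma,\rho)$-set. For counting, there is a complete classification.

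\begin{theorem}[Focke et al.~\cite{PartI,PartII}]\label{thm:counting}
Let $\sigma,\rho$ be non-empty and finite or cofinite, with $\rho\ne\{0\}$ and $(\sigma,\rho)\neq(\NN,\NN)$. There is an explicit integer $c_{\sigma,\rho}$ such that $(\sigma,\rho)$-sets can be counted in time $(c_{\sigma,\rho})^{\tw}\cdot n^{O(1)}$, and a smaller base would refute the counting version of the Strong Exponential Time Hypothesis (SETH).
\end{theorem}

If both sets are finite and $0\notin\rho$, then the same base is optimal for the decision version under SETH~\cite{PartII}. Greilhuber and Marx~\cite{GM} proved the corresponding bounds for minimization, also allowing sets of the form $\mathbb{Z}_{\ge c}$. They assume the weaker Primal Pathwidth SETH of Lampis~\cite{Lampis}. This distinction now matters, since recent preprints report refutations of the Exponential Time Hypothesis, and hence of SETH~\cite{OpenAIETH,Claude}. Our results use none of these hypotheses.

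For general cofinite sets, deciding can be much easier than counting, because most partial solutions may be discarded.

\begin{definition}\label{def:rep}
Let $\tau\subseteq\NN$. Vectors $x,y\in\NN^k$ are \emph{$\tau$-compatible} if $x_h+y_h\in\tau$ for every coordinate $h$. A subfamily $\CA'\subseteq\CA\subseteq\NN^k$ is \emph{$\tau$-representative} if every vector that is $\tau$-compatible with a member of $\CA$ is $\tau$-compatible with a member of $\CA'$. We let $\rep_\tau(k)$ be the least integer $r$ such that every finite $\CA\subseteq\NN^k$ has a $\tau$-representative subfamily with at most $r$ members.
\end{definition}

Here $x$ lists how many selected neighbors each vertex of a bag has so far, and $y$ lists how many are still to come. For $\sigma=\rho=\tau$, a bag of size $k$ thus needs a table with at most $2^k\rep_\tau(k)$ entries, where the factor $2^k$ records which bag vertices are selected. Computing such tables by fast linear algebra gives the following bound, in which $\omega$ is the matrix multiplication exponent.

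\begin{theorem}[Focke et al.~\cite{PartI}]\label{thm:repalg}
If $\sigma$ and $\rho$ each miss at most $x$ non-negative integers, then \DS{\sigma}{\rho} can be solved in time $\bigl(2(x+1)^{\omega+1}\bigr)^{\tw}\cdot n^{O(1)}$.
\end{theorem}

The optimal base for cofinite sets is the main problem left open in~\cite{PartI,PartII}. The authors name two obstacles: finding the true size of representative sets, and deciding whether matrix multiplication is needed to work with them. One could hope that the factor $\omega$ comes only from the method, and that the optimal base is the growth rate of the table. Groenland et al.~\cite{GMNPR} conjecture exactly this for graph homomorphism parameterized by cutwidth. They also observe that the usual reductions cannot prove a lower bound beyond the table size.

Our main result settles both questions, with matching bounds, for an infinite family of cofinite sets. Its lower bound can exceed the table size by a polynomial factor. All algorithms below may be randomized with bounded error.

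\begin{theorem}\label{thm:main}
For every integer $q\ge2$, there is a cofinite set $\tau_q$, computable from $q$, with the following properties.
\begin{enumerate}
\item For all $k\ge1$, we have $q^{2k}\le\rep_{\tau_q}(k)\le(52q^2)^k$.
\item \DS{\tau_q}{\tau_q} can be solved in time $(c_q)^{\tw}\cdot n^{O(1)}$, where $c_q\le q^{\omega+o(1)}$ as $q\to\infty$. The same holds if the size of the solution is prescribed.
\item Suppose that \DS{\tau_q}{\tau_q} can be solved in time $c^{\tw}\cdot n^{O(1)}$ for some $c\ge1$. Then there is a constant $b$ such that, for every fixed $t$, \Clique{3t} on $N$-vertex graphs can be solved in time $O(N^{t\log_q c+b})$.
\end{enumerate}
\end{theorem}

Ne\v{s}et\v{r}il and Poljak~\cite{NP} solve \Clique{3t} in time $N^{\omega t+o(1)}$. The \emph{$k$-Clique Conjecture} (see~\cite{ABV}) states that, for no $k\ge3$ and $\eps>0$, \Clique{k} can be solved in time $O(N^{\omega k/3-\eps})$. Write $\base(\sigma,\rho)$ for the infimum of all $c\ge 1$ for which \DS{\sigma}{\rho} has a $c^{\tw}\cdot n^{O(1)}$-time algorithm.

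\begin{corollary}\label{cor:omega}
Under the $k$-Clique Conjecture, $q^\omega\le\base(\tau_q,\tau_q)\le q^{\omega+o(1)}$. In particular,
\[
 \omega=\lim_{q\to\infty}\frac{\log\base(\tau_q,\tau_q)}{\log q}.
\]
\end{corollary}

The definition of $\tau_q$ does not refer to $\omega$ or to any algorithm for multiplying matrices. So, under the conjecture, an analogue of Theorem~\ref{thm:counting} for the decision version would yield a formula for $\omega$. At present, $\omega$ is only known to lie between $2$ and the recently announced bound $9/4$~\cite{OpenAIomega}. Moreover, any base below $q^3$ gives a polynomial improvement over exhaustive search for \Clique{k} with $k$ large, although the table grows only like $\Theta(q^2)^k$. For comparison, $\tau_q$ misses $q^6-q^3+3$ integers, so Theorem~\ref{thm:repalg} gives a base of order $q^{6(\omega+1)}$.

For algorithms that do compute representative sets, no conjecture is needed. At a join node, such an algorithm has to represent the sum $\CA+\CB=\{x+y\mid x\in\CA,\,y\in\CB\}$ of two tables.

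\begin{theorem}\label{thm:join}
Fix $q\ge2$ and $L\ge q^2$. Suppose that an algorithm receives $\CA,\CB\subseteq\NN^k$, each with at most $q^{2k}$ members and with entries at most $\max(\NN\setminus\tau_q)$, and outputs a $\tau_q$-representative subfamily of $\CA+\CB$ in time $L^k\cdot k^{O(1)}$. Then two Boolean $N\times N$ matrices can be multiplied in time $N^{\log_qL}\cdot(\log N)^{O(1)}$.
\end{theorem}

Thus, for $\gamma\ge1$, performing joins in time $\rep_{\tau_q}(k)^{\gamma}\cdot k^{O(1)}$ for all $q$ would give Boolean matrix multiplication in time $N^{2\gamma+\eps}$ for every $\eps>0$.

Representative sets are used in the same way by Marx, Sankar, and Schepper~\cite{MSS} for \AF{X}. This problem asks for a set of edges in which no vertex has its degree in the finite set $X$.

\begin{theorem}\label{thm:anti}
Let $X_q=\NN\setminus\tau_q$. Parts 2 and 3 of Theorem~\ref{thm:main} also hold for \AF{X_q}.
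\end{theorem}

We do not determine the optimal base for each individual pair of cofinite sets. Our lower bound relies on a join node, so it does not apply to pathwidth and does not contradict the cutwidth conjecture of~\cite{GMNPR}. If $\omega=2$, then the optimal base and the growth rate of the table for $\tau_q$ agree up to a factor $q^{o(1)}$ in Corollary~\ref{cor:omega}. Even then, an algorithm attaining this base must yield \Clique{3t} algorithms with exponent close to $2t$.

\section{Technical Overview}

A vertex of a $(\sigma,\rho)$-instance has a single counter, and the join operation adds counters. This is a cyclic convolution once the range is fixed, which is why joins cause no loss in Theorem~\ref{thm:counting}. We hide a matrix product in this counter in such a way that representative sets stay small.

\subsection{Upper Bounds}

\paragraph{One Counter for Three Matrices.}
We assign an integer $w_e$ to every position $e$ of three $q\times q$ matrices, so that a sum $w_a+w_b+w_c$ of one position from each matrix determines its summands. Such a sum is allowed if the positions have the form $(i,j),(j,l),(l,i)$, and forbidden otherwise. Apart from three small values used by gadgets, every other integer is allowed.

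The difficulty is that an arbitrary graph need not respect this structure. Its counters grow in steps of one, and a bag may split them anywhere. Both upper bounds must hold for all such splits.

\paragraph{Residues as Linear Forms.}
We choose the $w_e$ by the Chinese remainder theorem. Every set $J$ of positions gets its own prime $p_J$, and $w_e$ is $1$ or $0$ modulo $p_J$ according to whether $e\in J$. Then every $0/1$ linear form in the three matrices can be read off the counter by a root of unity. Consequently, \emph{any} bilinear algorithm for matrix multiplication can be turned into a short sum of exponentials in the counter. We add $O(q^2)$ further terms that detect all integers not of the intended form. The result is a function with $q^{\omega+o(1)}$ terms whose zeros are exactly the forbidden values. Summing over its terms replaces each counter by a single choice, and plain dynamic programming applies.

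\paragraph{Why the Tables Are Smaller.}
To bound representative sets, we only need a matrix of low rank with the right zero pattern. Its entry at $(u,v)$ need not be a function of $u+v$. This freedom lets us use the cubic form $F$ of matrix multiplication directly. The expansion of $F(x-y)$ has only $O(q^2)$ terms that separate $x$ from $y$, whatever the value of $\omega$.

\subsection{Lower Bound}

We split a $3t$-clique into three groups of $t$ vertices, written as strings $\mathbf i,\mathbf j,\mathbf l$ of length $k\approx t\log_qN$. The tree decomposition has three long arms, which check the pairs $(\mathbf i,\mathbf j)$, $(\mathbf j,\mathbf l)$, and $(\mathbf l,\mathbf i)$. Within an arm, one counter stores one pair of digits. Where the arms meet, one counter verifies that three pairs of digits are consistent. So about $k$ vertices per bag suffice to handle all $3k$ digits. As in~\cite{PartII}, we first prove the bound for a problem with relations and then realize the relations by gadgets.

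\paragraph{Earlier Ideas.}
Bounding representative sets by rank is standard~\cite{BCKN,MSS,PartI}. Replacing a compatibility matrix by one of low rank with the same support, and using random weights against cancellation, is due to Jansen and Nederlof~\cite{JN}; see also~\cite{GMNPR}. The limit argument in Section~\ref{sec:dp} is the usual passage from approximate to exact bilinear algorithms~\cite{Bini}. Embedding matrix multiplication, up to support, into another algebra follows the spirit of Cohn and Umans~\cite{CU}. The exponent $\omega/2$ is familiar from algorithms on branch decompositions~\cite{Dorn,BLRV}, where three different separators meet. In our setting, all three arms share the same bag, and the product takes place inside the individual vertices.

\subsection{Organization of this Article}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:high} defines $\tau_q$, states the main lemmas, and derives Theorems~\ref{thm:main} and~\ref{thm:anti} from them. Sections~\ref{sec:weights} to~\ref{sec:dp} contain the upper bounds and the proof of Theorem~\ref{thm:join}. Sections~\ref{sec:lower} and~\ref{sec:realize} contain the lower bound.

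\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}

We write $[k]=\{1,\dots,k\}$. Graphs are finite and simple. We use the standard notion of a tree decomposition~\cite{Book}, and assume that one of polynomial size is part of the input. The number $q$ is a constant in all running times.

The tensor of $q\times q$ matrix multiplication is the indicator function of the triples $((i,j),(j,l),(l,i))$ with $i,j,l\in[q]$. We use that $\omega\ge2$ and that, for every $\delta>0$, this tensor has complex rank at most $q_0^{\omega+\delta}$ for some $q_0\ge2$~\cite[Chapter~15]{BCS}. By the Nullstellensatz, a decomposition of that length exists with algebraic coefficients.

\subsection{Weight Functions}

\begin{definition}
An \emph{exponential polynomial} is a function on $\NN$ of the form $f(s)=\sum_jP_j(s)\lambda_j^s$, where the $\lambda_j$ are distinct non-zero algebraic numbers and the $P_j$ are non-zero polynomials with algebraic coefficients. Its \emph{order} is $\sum_j(\deg P_j+1)$. It is a \emph{weight function} for $\tau\subseteq\NN$ if $f(s)\ne0$ exactly for $s\in\tau$. We write $\ord(\tau)$ for the least order of a weight function for $\tau$.
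\end{definition}

All values of an exponential polynomial lie in a single number field. If $f$ has order $r$, then the infinite matrix $(f(u+v))_{u,v\in\NN}$ has rank at most $r$, by the binomial theorem. We combine conditions as follows.

\begin{fact}\label{fact:combine}
Let $g_1,\dots,g_r$ be functions on a common domain with values in a number field $K$. There are algebraic numbers $\eta_1,\dots,\eta_r$ such that $\sum_i\eta_ig_i$ vanishes exactly at the common zeros of $g_1,\dots,g_r$.
\end{fact}
\begin{proof}
Choose the $\eta_i$ linearly independent over $K$. This is possible because $K$ has finite extensions of arbitrarily large degree.
\end{proof}

\section{High-level Constructions and Proofs of Main Theorems}\label{sec:high}

\subsection{The Sets}

Fix $q\ge2$ and put $m=q^2$. Let $A,B,C$ be disjoint copies of $[q]^2$, and let $I=A\cup B\cup C$. We use the following subset of $A\times B\times C$:
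\[
 T=\{((i,j),(j,l),(l,i))\mid i,j,l\in[q]\}.
\]

\begin{definition}\label{def:tau}
List the subsets $J\subseteq I$ lexicographically, and assign to them the consecutive primes $p_J\ge5$. For $e\in I$, let $w_e$ be the least integer $w_e\ge3$ such that, for every $J\subseteq I$,
\[
 w_e\equiv 1\pmod{p_J}\ \text{ if } e\in J,\qquad
 w_e\equiv 0\pmod{p_J}\ \text{ if } e\notin J.
\]
For $(a,b,c)\in A\times B\times C$, put $w(a,b,c)=w_a+w_b+w_c$, and let $W$ be the set of all these sums. Define
\[
 X_q=\{0,4,5\}\cup\{w(a,b,c)\mid(a,b,c)\notin T\},\qquad \tau_q=\NN\setminus X_q.
\]
\end{definition}

\begin{observation}\label{obs:basic}
The following statements hold.
\begin{enumerate}
\item For all $J\subseteq I$, we have $w(a,b,c)\equiv|\{a,b,c\}\cap J|\pmod{p_J}$.
\item The map $w$ is injective, and $w(a,b,c)\in\tau_q$ if and only if $(a,b,c)\in T$.
\item $\tau_q\cap\{0,\dots,6\}=\{1,2,3,6\}$.
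\end{enumerate}
\end{observation}

The first statement is immediate. Applied to singletons $J$, it shows that $w$ is injective. The rest follows since all elements of $W$ are at least $9$.

\subsection{Upper Bounds}

The next three lemmas are proved in Sections~\ref{sec:weights}, \ref{sec:rep}, and~\ref{sec:dp}, respectively.

\begin{lemma}[Existence of Weight Functions]\label{lem:ord}
We have $\ord(\tau_q)\le q^{\omega+o(1)}$.
\end{lemma}

\begin{lemma}[Size of Representative Sets]\label{lem:rep}
For all $k\ge1$, we have $q^{2k}\le\rep_{\tau_q}(k)\le(52q^2)^k$.
\end{lemma}

\begin{lemma}[Algorithm]\label{lem:dp}
Let $\sigma,\rho\subseteq\NN$ be non-empty sets that have weight functions. Then \DS{\sigma}{\rho} can be solved in time $(\ord(\sigma)+\ord(\rho))^{\tw}\cdot n^{O(1)}$. For finite $X$, \AF{X} can be solved in time $\ord(\NN\setminus X)^{\tw}\cdot n^{O(1)}$. Both algorithms are randomized, have no false positives, and allow the solution size to be prescribed.
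\end{lemma}

\subsection{Lower Bound}

The intermediate problem is satisfiability with relations that test membership in $T$.

\begin{definition}[Formula with Relations]
A \emph{letter} of a CNF formula is a tuple of $m$ variables, indexed by $[q]^2$, for which the formula has clauses stating that exactly one of them is true. The index of the true variable is the \emph{value} of the letter. A \emph{formula with relations} is a CNF formula together with a list of \emph{relations}. Each relation is an ordered triple of disjoint letters, and it is satisfied if their values form an element of $T$. The formula with relations is \emph{satisfiable} if some assignment satisfies all clauses and all relations.

Its graph has one node for each variable and one for each relation. The variables of every clause form a clique, and every relation is adjacent to its $3m$ variables. An \emph{$(\alpha,\beta)$-decomposition} is a tree decomposition of this graph with at most $\alpha$ relations and at most $\beta$ variables in each bag.
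\end{definition}

The next two lemmas are proved in Sections~\ref{sec:lower} and~\ref{sec:realize}.

\begin{lemma}[Lower Bound with Relations]\label{lem:clique}
Fix $t\ge1$. Given a graph $H$ with $N\ge2$ vertices, put $\ell=\lceil\log_qN\rceil$. In time $O(N^3)$, one can compute a formula with relations that is satisfiable if and only if $H$ has a clique of size $3t$, together with a $(t\ell+1,\,3m(2\ell+1))$-decomposition.
\end{lemma}

\begin{lemma}[Realizing Relations]\label{lem:realize}
Given a formula with relations and an $(\alpha,\beta)$-decomposition, one can compute in polynomial time equivalent instances of \DS{\tau_q}{\tau_q} and of \AF{X_q}, each with a tree decomposition of width at most $\alpha+2\beta+O(1)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:anti}]
Part~1 is Lemma~\ref{lem:rep}. Part~2 follows from Lemmas~\ref{lem:ord} and~\ref{lem:dp}, with $c_q=2\ord(\tau_q)$.

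For part~3, apply Lemma~\ref{lem:clique} and then Lemma~\ref{lem:realize}. We obtain an instance of size $O(N^{b_1})$ and width at most $t\ell+b_2\ell$, where $b_1$ and $b_2$ depend only on $q$. Since $q^\ell<qN$, the assumed algorithm runs on it in time
\[
 c^{(t+b_2)\ell}\cdot O(N^{b_3})\le(qN)^{(t+b_2)\log_qc}\cdot O(N^{b_3})=O(N^{t\log_qc+b}).
\]
Here $b_3$ and $b$ depend on $q$ and on the algorithm, but not on $t$. The argument is the same for both problems.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:omega}]
The upper bound is part~2 of Theorem~\ref{thm:main}. If some base $c<q^\omega$ were attainable, then $t\log_qc+b<\omega t-1$ for large $t$, and part~3 would contradict the conjecture.
\end{proof}

\section{Constructing Weight Functions}\label{sec:weights}

For $J\subseteq I$, let $\zeta_J$ be a primitive $p_J$-th root of unity. We abbreviate $\zeta_{\{e\}}$ by $\zeta_e$.

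\subsection{Recognizing the Intended Sums}

\begin{lemma}\label{lem:W}
There is an exponential polynomial $f_W$ of order at most $6m+2$ whose set of zeros is exactly $W$.
\end{lemma}
\begin{proof}
For $e\in I$, put $d_e(s)=(\zeta_e^s-1)/(\zeta_e-1)$. Consider the functions
\begin{align}
 &d_e(s)\,(d_e(s)-1) &&\text{for } e\in I,\label{eq:bits}\\
 &\textstyle\sum_{e\in Y}d_e(s)-1 &&\text{for } Y\in\{A,B,C\},\label{eq:one}\\
 &\textstyle s-\sum_{e\in I}w_e\,d_e(s).\label{eq:sum}
\end{align}
If $s=w(a,b,c)$, then Observation~\ref{obs:basic} gives $d_e(s)=1$ for $e\in\{a,b,c\}$ and $d_e(s)=0$ for all other $e$. So all these functions vanish at $s$.

Conversely, suppose that they all vanish at $s$. By~\eqref{eq:bits}, every $d_e(s)$ is $0$ or $1$. By~\eqref{eq:one}, the value $1$ occurs for exactly one $a\in A$, one $b\in B$, and one $c\in C$. By~\eqref{eq:sum}, we have $s=w(a,b,c)$.

Each function is a linear combination of $1$, $s$, and the $6m$ functions $\zeta_e^s$ and $\zeta_e^{2s}$. Fact~\ref{fact:combine} combines them into $f_W$.
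\end{proof}

\subsection{Simulating a Bilinear Algorithm}

A \emph{box} is a set $A'\times B'\times C'$ with $A'\subseteq A$, $B'\subseteq B$, and $C'\subseteq C$. Let $R(q)$ be the least number of boxes whose indicator functions have the indicator function of $T$ as a linear combination with algebraic coefficients.

\begin{lemma}\label{lem:boxes}
We have $R(q)\le q^{\omega+o(1)}$.
\end{lemma}
\begin{proof}
Fix $\delta>0$. Choose $q_0$ and an algebraic decomposition of the tensor of $q_0\times q_0$ matrix multiplication into $R_0\le q_0^{\omega+\delta}$ tensors of rank one. Let $\nu$ be the number of distinct non-zero entries of the vectors in this decomposition.

Put $h=\lceil\log_{q_0}q\rceil$. The $h$-th Kronecker power gives a decomposition for $q_0^h\times q_0^h$ matrices with $R_0^h$ terms, which restricts to one for $q\times q$ matrices. Every non-zero entry of a vector in it is a product of $h$ of the $\nu$ original values. So each vector has at most $(h+1)^\nu$ distinct non-zero entries, and is a linear combination of at most that many $0/1$ vectors. Each term of rank one therefore splits into at most $(h+1)^{3\nu}$ multiples of boxes. We get
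\[
 R(q)\le R_0^h(h+1)^{3\nu}=O\bigl(q^{\omega+\delta}(\log q)^{3\nu}\bigr).
\]
As $\delta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ord}]
For a box $A'\times B'\times C'$, put $J=A'\cup B'\cup C'$ and
\[
 g_J(s)=\prod_{j=0}^{2}\frac{\zeta_J^s-\zeta_J^j}{\zeta_J^3-\zeta_J^j}.
\]
The denominators are non-zero because $p_J\ge5$. By Observation~\ref{obs:basic}, the value $g_J(w(a,b,c))$ is $1$ if all of $a,b,c$ lie in $J$, and $0$ otherwise. Thus $g_J\circ w$ is the indicator function of the box. A suitable linear combination $f_T$ of $R(q)$ such functions satisfies $f_T(w(a,b,c))=1$ for $(a,b,c)\in T$, and $f_T(w(a,b,c))=0$ for all other triples.

The common zeros of $f_W$ and $f_T$ form the set $X_q\setminus\{0,4,5\}$. By Fact~\ref{fact:combine}, there are $\eta_1,\eta_2$ such that
\[
 f(s)=s(s-4)(s-5)\,\bigl(\eta_1f_W(s)+\eta_2f_T(s)\bigr)
\]
is a weight function for $\tau_q$. Each box contributes a constant and the three exponentials $\zeta_J^s,\zeta_J^{2s},\zeta_J^{3s}$. Multiplying by a cubic polynomial increases the order by a factor of at most $4$. Hence $\ord(\tau_q)\le4(6m+2+3R(q))$. Lemma~\ref{lem:boxes} and $m=q^2\le q^\omega$ finish the proof.
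\end{proof}

No weight function can bypass matrix multiplication either. The following statement is unconditional and is not needed for the main theorems.

\begin{proposition}
We have $\ord(\tau_q)\le q^{2+o(1)}$ if and only if $\omega=2$.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{lem:ord}. For the other, let $f(s)=\sum_jP_j(s)\lambda_j^s$ be a weight function for $\tau_q$ of order $r$, and put $g(z)=\prod_j(z-\lambda_j)^{\deg P_j+1}$. Since $f$ satisfies the linear recurrence with characteristic polynomial $g$, there is a linear functional $\Lambda$ on $\mathbb{C}[z]/(g)$ with $\Lambda(z^s)=f(s)$ for all $s$.

Multiplication in this algebra has tensor rank at most $2r-1$, by evaluation and interpolation. So the tensor with entries $f(w(a,b,c))=\Lambda(z^{w_a}z^{w_b}z^{w_c})$ has rank at most $2r-1$, and its support is $T$. Let $\omega_s$ be the infimum of all $\gamma$ for which there are tensors with support $T$ and rank $O(q^\gamma)$. Cohn and Umans~\cite{CU} proved that $\omega\le(3\omega_s-2)/2$. If $r\le q^{2+o(1)}$, then $\omega_s\le2$, and thus $\omega=2$.
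\end{proof}

\section{Representative Sets}\label{sec:rep}

\subsection{Proof of Lemma~\ref{lem:rep}}

\begin{claim}\label{clm:matrix}
There is a complex matrix $M$, indexed by $\NN\times\NN$ and of rank at most $52m$, such that $M(u,v)\neq0$ if and only if $u+v\in\tau_q$.
\end{claim}
\begin{proof}
Let $F(x)=\sum_{(a,b,c)\in T}x_ax_bx_c$ for $x\in\mathbb{C}^I$. Expanding the products gives
\[
 F(x-y)=F(x)-\sum_{e\in I}y_e\,\partial_eF(x)+\sum_{e\in I}x_e\,\partial_eF(y)-F(y).
\]
Put $x(u)=(\zeta_e^{u})_{e\in I}$ and $y(v)=(\zeta_e^{-v})_{e\in I}$. By this expansion, the matrix $M_T(u,v)=F(x(u)-y(v))$ has rank at most $6m+2$.

Suppose that $u+v=w(a,b,c)$. Coordinate $e$ of $x(u)-y(v)$ is non-zero exactly if $p_{\{e\}}$ does not divide $u+v$, that is, exactly if $e\in\{a,b,c\}$. So $M_T(u,v)\ne0$ if and only if $(a,b,c)\in T$. By Lemma~\ref{lem:W} and Fact~\ref{fact:combine}, for suitable $\eta_1,\eta_2$ the matrix
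\[
 M(u,v)=(u+v)(u+v-4)(u+v-5)\,\bigl(\eta_1f_W(u+v)+\eta_2M_T(u,v)\bigr)
\]
has the required zeros. The cubic factor has rank at most $4$, and rank is submultiplicative under entrywise products. So $M$ has rank at most $4(12m+4)\le52m$, where we use $m\ge4$.
\end{proof}

For the upper bound, let $\CA\subseteq\NN^k$ be finite. The entry of $M^{\otimes k}$ at $(x,y)$ is non-zero exactly if $x$ and $y$ are $\tau_q$-compatible. Choose $\CA'\subseteq\CA$ whose rows form a basis of the span of the rows indexed by $\CA$. Then $|\CA'|\le(52m)^k$. If some row from $\CA$ is non-zero in column $y$, then so is some row from $\CA'$. Hence $\CA'$ is representative.

For the lower bound, we introduce notation that is also used below. For $Y\in\{A,B,C\}$ and $\mathbf i,\mathbf j\in[q]^k$, let $w_Y(\mathbf i,\mathbf j)\in\NN^k$ be the vector whose $h$-th entry is $w_e$, where $e$ is the copy of $(i_h,j_h)$ in $Y$. By Observation~\ref{obs:basic},
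\begin{equation}\label{eq:triangle}
 w_A(\mathbf i,\mathbf j)+w_B(\mathbf j',\mathbf l)+w_C(\mathbf l',\mathbf i')\in\tau_q^k
 \iff \mathbf i=\mathbf i',\ \mathbf j=\mathbf j',\ \mathbf l=\mathbf l'.
\end{equation}
Let $\CA$ consist of the $q^{2k}$ vectors $w_A(\mathbf i,\mathbf j)$, and let $\mathbf 1=(1,\dots,1)$. The vector $w_B(\mathbf j,\mathbf 1)+w_C(\mathbf 1,\mathbf i)$ is compatible with $w_A(\mathbf i,\mathbf j)$ and with no other member of $\CA$. So no proper subfamily of $\CA$ is representative.\qed

\subsection{Proof of Theorem~\ref{thm:join}}

Let $P,Q$ be Boolean $N\times N$ matrices. Put $k=\lceil\log_qN\rceil$, and pad the matrices with zeros so that rows and columns are indexed by $[q]^k$. Run the assumed algorithm on
\[
 \CA=\{w_A(\mathbf i,\mathbf j)\mid P_{\mathbf i\mathbf j}=1\},\qquad
 \CB=\{w_B(\mathbf j',\mathbf l)\mid Q_{\mathbf j'\mathbf l}=1\}.
\]
This is a valid input: every $e\in I$ lies in a triple outside $T$, so $w_e\le\max X_q$.

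Every output vector has the form $w_A(\mathbf i,\mathbf j)+w_B(\mathbf j',\mathbf l)$. Its residues modulo the primes $p_{\{e\}}$ determine $\mathbf i,\mathbf j,\mathbf j',\mathbf l$. We mark the pair $(\mathbf i,\mathbf l)$ if $\mathbf j=\mathbf j'$. Every marked pair is a non-zero entry of the Boolean product $PQ$.

Conversely, let $(\mathbf i,\mathbf l)$ be a non-zero entry of $PQ$. By~\eqref{eq:triangle}, the vector $w_C(\mathbf l,\mathbf i)$ is compatible with a member of $\CA+\CB$, and hence with an output vector. By~\eqref{eq:triangle} again, this output vector marks $(\mathbf i,\mathbf l)$. The total time is $(L^k+q^{2k})\cdot k^{O(1)}\le N^{\log_qL}\cdot(\log N)^{O(1)}$.\qed

\section{Dynamic Programming with Weight Functions}\label{sec:dp}

We prove Lemma~\ref{lem:dp}. The first step removes the polynomial factors from a weight function at the price of an indeterminate $\eps$.

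\begin{claim}\label{clm:border}
Let $f$ be an exponential polynomial of order $r$ whose constants lie in a number field $K$. There are $\gamma_1,\dots,\gamma_r\in K[\eps^{-1}]$ and $\mu_1,\dots,\mu_r\in K[\eps]$ such that, for every $s\in\NN$,
\[
 \sum_{i=1}^r\gamma_i\mu_i^s\in f(s)+\eps K[\eps].
\]
\end{claim}
\begin{proof}
It suffices to treat a single term $P(s)\lambda^s$ with $\deg P=d$. The finite difference $\sum_{i=0}^j(-1)^{j-i}\binom ji i^h$ equals $0$ for $h<j$ and $j!$ for $h=j$. Expanding $(1+i\eps)^s$ therefore gives
\[
 \eps^{-j}\sum_{i=0}^{j}(-1)^{j-i}\binom ji\bigl(\lambda(1+i\eps)\bigr)^s\in j!\binom sj\lambda^s+\eps K[\eps].
\]
The polynomials $\binom sj$ with $0\le j\le d$ span all polynomials of degree at most $d$. So the $d+1$ bases $\lambda(1+i\eps)$ with $0\le i\le d$ suffice.
\end{proof}

\paragraph{Domination.}
Let $f_1$ and $f_0$ be weight functions of least order for $\sigma$ and $\rho$. For a graph $G=(V,E)$, consider the polynomial
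\[
 Z(y)=\sum_{S\subseteq V}\ \prod_{v\in S}y_v\,f_1(|N(v)\cap S|)\prod_{v\notin S}f_0(|N(v)\cap S|).
\]
Distinct sets $S$ give distinct monomials, and the coefficient of a monomial is non-zero exactly for a $(\sigma,\rho)$-set. Draw each $y_v$ uniformly from $[4n]$. If $Z$ is not the zero polynomial, then $Z(y)\ne0$ with probability at least $3/4$, by the Schwartz--Zippel lemma.

To evaluate $Z(y)$, apply Claim~\ref{clm:border} to $f_b$ for $b\in\{0,1\}$, and call the results $\gamma_{b,i}$ and $\mu_{b,i}$. Let $D$ be the set of index pairs $(b,i)$, so $|D|=\ord(\sigma)+\ord(\rho)$. Define
\begin{equation}\label{eq:spin}
 Z_\eps=\sum_{((b_v,i_v))_{v}\in D^V}\ \prod_{v\in V}y_v^{b_v}\gamma_{b_v,i_v}\prod_{uv\in E}\mu_{b_u,i_u}^{b_v}\,\mu_{b_v,i_v}^{b_u}.
\end{equation}
Fix all $b_v$, and let $S=\{v\mid b_v=1\}$. The remaining sum over the $i_v$ factorizes as
\[
 \prod_{v\in V}y_v^{b_v}\sum_i\gamma_{b_v,i}\,\mu_{b_v,i}^{|N(v)\cap S|}.
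\]
By Claim~\ref{clm:border}, $Z_\eps$ is thus a polynomial in $\eps$ with constant term $Z(y)$.

The sum~\eqref{eq:spin} has one variable with domain $D$ per vertex, and one factor per vertex and per edge. Standard dynamic programming evaluates it with $|D|^{\tw+1}\cdot n^{O(1)}$ ring operations. The table is indexed by assignments to the bag, each factor is multiplied in at one node whose bag contains its variables, and a join is an entrywise product. Every table entry is a sum of at most $|D|^n$ products, each of $O(n^2)$ factors that are integers in $[4n]$ or come from a fixed finite list of Laurent polynomials over a fixed number field. Hence all degrees and bit lengths are polynomial in $n$.

To prescribe the size of $S$, replace each $y_v$ by $zy_v$ for a new indeterminate $z$, and read off the coefficient of the required power of $z$.

\paragraph{AntiFactor.}
Let $f$ be a weight function of least order for $\NN\setminus X$, with $\gamma_i,\mu_i$ from Claim~\ref{clm:border}. The polynomial $\sum_{E'\subseteq E}\prod_{e\in E'}y_e\prod_{v\in V}f(\deg_{E'}(v))$ is non-zero exactly for yes-instances. It is the constant term, with respect to $\eps$, of
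\[
 \sum_{(i_v)_v}\ \prod_{v\in V}\gamma_{i_v}\prod_{uv\in E}\bigl(1+y_{uv}\,\mu_{i_u}\mu_{i_v}\bigr).
\]
We draw each $y_e$ uniformly from $[4n^2]$ and proceed as before.\qed

\section{Lower Bound for the Problem with Relations}\label{sec:lower}

We prove Lemma~\ref{lem:clique}. Add isolated vertices to $H$ so that its vertex set is $[q]^\ell$. Put $k=t\ell$, and split $[k]$ into $t$ consecutive \emph{blocks} of $\ell$ positions. A string in $[q]^k$ then describes $t$ vertices of $H$, one per block.

\subsection*{Construction}

The formula consists of three \emph{arms} of the same shape, and $k$ central relations.

A sequence of $k$ letter values $(x_h,y_h)$ describes $2t$ vertices of $H$: for each block, one vertex formed by the first coordinates and one formed by the second coordinates. We call these $2t$ places \emph{slots}. An arm has $D=\binom{2t}{2}$ \emph{stages}, one for each pair of slots. It contains the following.
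\begin{itemize}
\item For each stage $d\in[D]$ and position $h\in[k]$, there is a \emph{cell} with three letters $z_{d,h}$, $z'_{d,h}$, $z''_{d,h}$. Clauses of length two state that, if $z_{d,h}$ has value $(x,y)$, then $z'_{d,h}$ has value $(y,1)$ and $z''_{d,h}$ has value $(1,x)$.
\item For $d<D$ and $h\in[k]$, there is the relation $L_{d,h}=(z_{d,h},\,z'_{d+1,h},\,z''_{d+1,h})$.
\item For each stage $d$, there are \emph{checking clauses} for its pair of slots. For every pair $(u,v)$ of vertices that are equal or non-adjacent in $H$, one clause forbids that the letters $z_{d,1},\dots,z_{d,k}$ put $u$ in the first slot and $v$ in the second. It is the disjunction of all variables, in the letters of the two slots, whose index disagrees with the corresponding digit of $u$ or $v$.
\end{itemize}
For each $h\in[k]$, the \emph{central relation} $Z_h$ consists of the letters $z_{D,h}$ of the first, second, and third arm, in this order.

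There are $O(N^2)$ clauses, each of length $O(\log N)$, where the constants depend on $q$ and $t$.

\subsection*{Properties of the Formula}

\begin{claim}
The formula is satisfiable if and only if $H$ has a clique of size $3t$.
\end{claim}
\begin{proof}
The triple $((x,y),(y',1),(1,x'))$ lies in $T$ exactly if $(x,y)=(x',y')$. So, given the clauses of the cells, $L_{d,h}$ holds exactly if $z_{d,h}$ and $z_{d+1,h}$ have the same value. Thus the satisfying assignments of one arm correspond to the pairs of strings in $[q]^k$ whose $2t$ vertices are distinct and pairwise adjacent.

The central relations hold exactly if the pairs of the three arms are $(\mathbf i,\mathbf j)$, $(\mathbf j,\mathbf l)$, and $(\mathbf l,\mathbf i)$ for some $\mathbf i,\mathbf j,\mathbf l\in[q]^k$. Any two of the $3t$ vertices described by these strings occupy two slots of a common arm. The claim follows.
\end{proof}

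\begin{claim}
The formula has a $(k+1,\,3m(2\ell+1))$-decomposition.
\end{claim}
\begin{proof}
Fix an arm. Write $L_{D,h}$ for $Z_h$, and regard $L_{0,h}$ as absent. Let $Y_d$ be the set of variables in the at most $2\ell$ cells that are used by the checking clauses of stage $d$. For $d\in[D]$ and $h\in[k]$, create the bag
\[
 \{L_{d,h'}\mid h'\le h\}\ \cup\ \{L_{d-1,h'}\mid h'\ge h\}\ \cup\ Y_d\ \cup\ \{\text{variables of cell }(d,h)\}.
\]
Arrange these bags on a path in lexicographic order of $(d,h)$. Connect the last bag of each arm to a new bag $\{Z_1,\dots,Z_k\}$.

For $d<D$, the relation $L_{d,h}$ appears in the bags from $(d,h)$ to $(d+1,h)$. The relation $Z_h$ appears in the new bag and in a final segment of each arm. A variable of cell $(d,h)$ appears only in bag $(d,h)$, or in all bags of stage $d$. So each node of the graph appears in a connected set of bags.

Bag $(d,h)$ contains cell $(d,h)$ together with all relations that use it, and all checking clauses of stage $d$ lie within $Y_d$. So every edge is covered. Each bag has at most $k+1$ relations and at most $2\ell+1$ cells, each with $3m$ variables.
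\end{proof}

The formula and its decomposition can be written down in time $O(N^3)$. This proves Lemma~\ref{lem:clique}.

\section{Realizing Relations}\label{sec:realize}

We prove Lemma~\ref{lem:realize}. We first express all clauses and relations by counting conditions, and then realize these in each of the two problems.

\subsection{Realizing Relations using Tests}

A \emph{test} is a pair $(Y,o)$ of a set $Y$ of Boolean variables and an \emph{offset} $o\in\{0,2\}$. It is satisfied if $o$ plus the number of true variables in $Y$ belongs to $\tau_q$. The graph of a system of tests joins each test to its variables. An $(\alpha,\beta)$-decomposition of the system has at most $\alpha$ tests and at most $\beta$ variables in each bag.

\begin{lemma}\label{lem:tests}
A formula with relations and an $(\alpha,\beta)$-decomposition can be transformed in polynomial time into an equisatisfiable system of tests with an $(\alpha+O(1),\beta+O(1))$-decomposition.
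\end{lemma}
\begin{proof}
Consider a relation. Identify the index sets of its three letters with $A$, $B$, and $C$, so that its variables are $y_e$ for $e\in I$. For each $e$, introduce $w_e$ new variables, with clauses that make each of them equal to $y_e$. Replace the relation by one test with offset $0$ on all these copies. If the letters have values $a,b,c$, then exactly $w(a,b,c)$ copies are true. By Observation~\ref{obs:basic}, the test is equivalent to the relation. The test takes the place of the relation in all bags. For each copy of $y_e$, take a bag containing both the test and $y_e$, and attach a duplicate of it that also contains the copy.

Now consider a clause, including the new ones. Split it in the usual way into a chain of clauses of length at most three, using one new variable between consecutive members. Replace every occurrence of a negative literal $\neg y$ by a new variable $\bar y$, and add the test $(\{y,\bar y\},2)$. Since $2,3\in\tau_q$ and $4\notin\tau_q$, this test says that $y$ and $\bar y$ are not both true. Each remaining clause has at most three literals, all positive, and we replace it by a test with offset $0$ on its variables. Since $0\notin\tau_q$ and $1,2,3\in\tau_q$, this test is equivalent to the clause. An assignment to the old variables extends to the new ones exactly if it satisfies the original clause.

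Some bag contains all variables of the original clause. Attach to it a path of duplicates, one for each member of the chain. Each duplicate also receives the constantly many new variables and tests of that member. This gives the required decomposition.
\end{proof}

\subsection{Domination}

Take the system from Lemma~\ref{lem:tests}. We first remove the offsets. Add two variables $o_1,o_2$ with the tests $(\{o_1\},0)$ and $(\{o_2\},0)$, which force them to be true. Replace every test $(Y,2)$ by $(Y\cup\{o_1,o_2\},0)$.

Let $G$ be the graph of the resulting system, extended by a clique $K$ with $\max X_q+2$ vertices, each adjacent to every variable. Adding $K$, the variables $o_1,o_2$, and their two tests to every bag gives a tree decomposition of width at most $\alpha+\beta+O(1)$.

Suppose that the system is satisfiable, and let $S$ consist of $K$ and the true variables. Every variable and every vertex of $K$ has more than $\max X_q$ neighbors in $S$. The neighbors of a test in $S$ are its true variables, so their number lies in $\tau_q$. Hence $S$ is a $(\tau_q,\tau_q)$-set.

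Conversely, let $S$ be a $(\tau_q,\tau_q)$-set, and make exactly the variables in $S$ true. Every test has a number of neighbors in $S$ that lies in $\tau_q$, whether or not the test itself is selected. Its neighbors are exactly its variables, so it is satisfied.

\subsection{AntiFactor}

We again start from the system of Lemma~\ref{lem:tests}. Since $0\in X_q$ and $1\notin X_q$, the edge to a leaf is always selected, and the leaf is then satisfied. This gives three kinds of vertices.
\begin{itemize}
\item A test with offset $o$ becomes a vertex with $o$ leaves and one further edge for each of its variables.
\item An \emph{equality vertex} has three leaves and three further edges. Among $3,4,5,6$, only $3$ and $6$ are allowed. So the three further edges are all selected or all unselected.
\item A \emph{filler} has one leaf and one further edge. Since $1$ and $2$ are allowed, it places no condition on that edge.
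\end{itemize}
By duplicating bags, we may assume that the decomposition tree is rooted and binary. We may also assume that each incidence between a variable and a test is assigned to its own node, which contains both and has at most one child.

For every variable $y$ and every node $x$ whose bag contains $y$, create an equality vertex $y_x$. Join $y_x$ to $y_{x'}$ whenever $x$ and $x'$ are adjacent nodes that both contain $y$. Join $y_x$ to a test if their incidence is assigned to $x$. This uses at most three edges at $y_x$, and we complete them to three with new fillers.

The equality vertices of $y$ form a tree. Hence their edges, apart from those to leaves, are all selected or all unselected, and both choices satisfy these vertices. Reading the choice as the value of $y$, the solutions of \AF{X_q} correspond to the satisfying assignments of the system.

For the tree decomposition, let the new bag of $x$ contain the tests of its old bag and the vertices $y_x$. If $x$ has a parent $x'$, also add $y_{x'}$ for every variable $y$ in both old bags. Leaves and fillers go into attached bags of size two. The width is at most $\alpha+2\beta+O(1)$. This completes the proof of Lemma~\ref{lem:realize}.\qed

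\end{document}
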